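\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Pin}{\mathcal{P}_{\rm in}}
\newcommand{\Pout}{\mathcal{P}_{\rm out}}
\newcommand{\K}{\mathsf{K}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{The distance from co-rotational chiral skyrmions to harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
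Gustafson and Wang showed that co-rotational chiral magnetic skyrmions are close
to harmonic maps when the chiral coupling $k$ is small and the anisotropy $\al$
is bounded. We remove both restrictions and determine the distance up to absolute
constants, in the energy norm and in the Lipschitz norm. In particular, skyrmions
converge to a harmonic map if and only if $k(2-\al)^{-3/2}\to0$. We also give
radius and energy asymptotics which are uniform in the anisotropy and, for bounded
anisotropy, asymptotic expansions of both quantities to all orders.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Micromagnetic energy}

The magnetization of a planar ferromagnet is a map $m:\R^2\to\mathbb S^2$. For a
chiral material with uniaxial anisotropy, placed in a perpendicular field, the
energy can be written as
\begin{equation}\label{full}
 \int_{\R^2}\Big(\frac12|\nabla m|^2+\be k\,(m_1\partial_2m_3-m_2\partial_1m_3)
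 +\be^2\Big(1-m_3-\frac\al2(1-m_3)^2\Big)\Big)dx .
\end{equation}
We use the parameters of \cite{GW}: $k>0$ is the strength of the
Dzyaloshinskii--Moriya interaction, $\al\le1$ is the anisotropy, $1-\al$ is the
field, and $\be>0$ fixes the unit of length. Localized critical points of unit
degree are called {\it chiral skyrmions}. See \cite{BH} for the physical
background, and \cite{Mel,DM} for the first existence theorems.

\subsection{Symmetric reduction}

A {\it co-rotational} map has the form
$m=(-\sin u(r)\sin\vartheta,\ \sin u(r)\cos\vartheta,\ \cos u(r))$ in polar
coordinates. Its energy is $2\pi$ times
\[
 E(u)=E_{k,\al,\be}(u)=\int_0^\infty\Big(\frac12u_r^2+\frac{\sin^2u}{2r^2}
 +\ka\sin^2u\;u_r+V(u)\Big)r\,dr,
\]
where
\[
 \ka:=k\be,\qquad b:=(1-\al)\be^2\ge0,\qquad
 V(u):=\tfrac12\be^2\sin^2u+\tfrac12b(1-\cos u)^2 .
\]
The first two terms make up the exchange energy $E_e$. The Euler--Lagrange
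equation is
\begin{equation}\label{EL}
 v_{rr}+\frac{v_r}r=\frac{\sin v\cos v}{r^2}-\frac\ka r\sin^2v+V'(v).
\end{equation}
For $j\in\Z$, let $X_j$ be the set of profiles with $E_e(u)<\infty$, $u(0)=j\pi$
and $u(\infty)=0$. The minimizers of $E_e$ on $X_1$ are the rescalings of the
harmonic map profile $Q(r)=\pi-2\arctan r$ \cite{BP}. We measure the distance to
$Q$ in the norms
\[
 \|\xi\|_X^2=\int_0^\infty\Big(\xi_r^2+\frac{\xi^2}{r^2}\Big)r\,dr,\qquad
 \|\xi\|_{X^\infty}=\|\xi_r\|_{L^\infty}+\|\xi/r\|_{L^\infty}.
\]

By a {\it skyrmion profile} we mean any non-increasing solution
$v\in X_1\cap L^2$ of \eqref{EL}. It is {\it normalized} if $v(1)=\pi/2$. Since
$E_{k,\al,\be}(u(\be\,\cdot))=E_{k,\al,1}(u)$, this holds for exactly one choice
of the unit of length. For a normalized profile, therefore, $\be$ is no longer a
free parameter. It is the radius of the corresponding critical point of
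$E_{k,\al,1}$.

\subsection{Main results}

Gustafson and Wang \cite[Theorem 1]{GW} treat the range $-M\le\al\le1$,
$0<k\le k_0(M)$. They show that $E$ has a unique minimizer $v$ in $X_1\cap L^2$,
and that $\|v-Q\|_X\le C(M)\be$ for a choice of scale satisfying
$k=\be(2\log(1/\be)+O(1))$. They also bound $\|v-Q\|_{X^\infty}$ from above and
find the leading term of the energy.

Our first theorem covers all $k>0$ and $\al\le1$, and its bounds are two-sided.
To state it, set
\begin{gather*}
 k_c(\al):=\frac2\pi\int_0^\pi\sqrt{\sin^2u+(1-\al)(1-\cos u)^2}\,du,\qquad
 \La:=2-\al+\log_+\frac1k,\\
 R:=\frac{\sqrt{1+\ka+\be^2}}{\be},\qquad \ell:=\frac{1-R^{-\ka}}{\ka}.
\end{gather*}
Here $k_c$ is the classical coupling at which the energy of a straight domain
wall vanishes \cite{BH}. The length $R$ will turn out to be the distance at which
the tail of $v$ separates from that of $Q$.

\begin{thm}\label{main}
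Let $k>0$ and $\al\le1$. All implied constants below are absolute.
\begin{enumerate}
\item[(i)] $E$ has a minimizer in $X_1\cap L^2$ if and only if $k\le k_c(\al)$
and $(k,\al)\ne(\frac4\pi,1)$. Every minimizer is a skyrmion profile. If $\al<1$,
skyrmion profiles exist for every $k>0$.
\item[(ii)] Every normalized skyrmion profile satisfies
\begin{equation}\label{dist}
 \|v-Q\|_X^2\asymp\frac\be R=\frac{\be^2}{\sqrt{1+k\be+\be^2}},\qquad
 \|v-Q\|_{X^\infty}\asymp\frac\be R+\be^2\ell .
\end{equation}
The lower bounds remain true if $Q$ is replaced by any of its rescalings.
\item[(iii)] There is an absolute constant $\La_0$ such that, if $\La\ge\La_0$,
every normalized skyrmion profile satisfies
\begin{gather}
 k=\be\Big(1-\al+2\ell+O\big(R^{-\min(\ka,1)/4}\big)\Big),\label{relation}\\
 \be\asymp\frac k\La,\qquad
 \|v-Q\|_X^2\asymp\frac{k^2}{\La^2+k\La^{3/2}},\label{explicit}\\
 E(v)=2-\frac{k^2}{1-\al+\log(\La+\La^2/k^2)+O(1)} .\label{energy}
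\end{gather}
\end{enumerate}
\end{thm}

This identifies exactly when skyrmions are near harmonic maps.

\begin{cor}\label{iff}
Along any sequence of normalized skyrmion profiles, $\|v-Q\|_X\to0$ if and only
if $k(2-\al)^{-3/2}\to0$.
\end{cor}

In the range considered in \cite{GW} the asymptotics continue to all orders. Let
$\gamma$ be Euler's constant, let $K_0,K_1$ be the modified Bessel functions, and
put $L_\be:=\log(2/\be)-\gamma$.

\begin{thm}\label{allorders}
There are polynomials $P_j,\tilde P_j$ $(j\ge0)$ in two variables, with
\[
 P_0(L,\al)=2L-1-\al,\qquad \tilde P_0(L,\al)=2L-2-\al,
\]
such that the following holds. Given $M>0$ and $N\ge1$, there are $k_0,C>0$ such
that every normalized skyrmion profile with $-M\le\al\le1$ and $0<k\le k_0$
satisfies
\begin{equation}\label{series}
 \Big|\frac k\be-\sum_{j<N}\be^{2j}P_j(L_\be,\al)\Big|
 +\Big|\frac{2-E(v)}{\be^2}-\sum_{j<N}\be^{2j}\tilde P_j(L_\be,\al)\Big|
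 \le C\be^{2N}L_\be^C
\end{equation}
and
\begin{equation}\label{bessel}
 \sup_{r>0}\Big|\frac{\tan(v(r)/2)}{\be K_1(\be r)}-1\Big|
 +\Big|\,\|v-Q\|_X-\sqrt2\,\be\,\Big|\le C\be^2L_\be^C .
\end{equation}
\end{thm}

\begin{rem}
For bounded $\al$ and small $k$ we have $R\asymp1/\be$ and
$\ell=\log(1/\be)+o(1)$. So \eqref{relation} contains the relation of \cite{GW},
and $\|v-Q\|_{X^\infty}\asymp\be^2\log(1/\be)$. In the arXiv version of
\cite{GW}, an upper bound of this order is stated in Theorem 1, while Theorem 4
proves it with $\log^2(1/\be)$. The logarithmic relation is not uniform in $\al$:
$\ell$ saturates at $1/\ka$ once $\ka\log R\gg1$.
\end{rem}

\begin{rem}
Let $a_0$ be the large root of $a-2\log a=2\log(2/k)-2\gamma-1-\al$. The case
$N=1$ of \eqref{series} gives
\[
 \be=\frac k{a_0}+O(k^3|\log k|^C),\qquad
 E(v)=2-\frac{a_0-1}{a_0^2}\,k^2+O(k^4|\log k|^C).
\]
In particular, the relative error in $2-E(v)\approx k^2/(2\log(1/k))$ has the
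exact order $\log\log(1/k)/\log(1/k)$. The double logarithm is missing from the
energy formula in \cite[Theorem 1]{GW}. The formula in terms of $\be$ in its
proof agrees with ours.
\end{rem}

Besides \cite{GW}, three works are close to these estimates. For $\al=1$, and
without assuming symmetry, Bernand-Mantel, Muratov and Simon \cite{BMS} obtained
the leading logarithmic terms of the radius and energy. Komineas, Melcher and
Venakides \cite{KMV} derived the relation $k\approx\be P_0$ for $\al=1$, and the
Bessel tail, by formal matching (see \cite{KMV2} for a nonzero field).
Theorem~\ref{allorders} justifies such a matching to every order. Ibrahim and
Shimizu \cite{IS} let $\al\to-\infty$ with $k^2/(1-2\al)$ fixed, and proved that
the $X$-distance to a harmonic map is $O(|\al|^{-1/2+\delta})$ for each
$\delta>0$. For skyrmion profiles, \eqref{explicit} shows that the exact order is
$|\al|^{-1/2}$, and it gives the dependence on the coupling.

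Part (i) of Theorem~\ref{main} shows that the estimates apply to all minimizers,
and some of it is known. The case $\al=1$ is \cite[Theorem 2.2]{DMSS}, and for
$\al<\frac12$ solutions were constructed for all $k$ in \cite{IS,Li}. The
co-rotational minimizer is known to be the unique minimizer of \eqref{full} in
its degree class, up to translation, when $\al=1$ and $k<4/\pi$ \cite{DMSS}, when
$\al=0$ and $k\le2$ \cite{Duan}, and when $\al<\frac12$ and
$2k\sqrt{1-\al}\le3-4\al$ \cite{Li}. In those ranges our results describe the
global minimizer. We neither use nor extend these uniqueness and symmetry
results. We also do not claim that the series in \eqref{series} converge.

The estimates in \cite{GW,IS} come from resolvent bounds for the linearization at
$Q$. We work instead with the local scale $y=r\tan(v/2)$, which is constant for a
harmonic map, and with $D=\frac12(r^2v_r^2-\sin^2v)$. The quantity $D$ and the
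importance of its sign go back to \cite{LM}; see also \cite{IS}. Our main
observation is that $D$ obeys an exact identity, \eqref{balance} below, in which
$k$ and $\al$ enter only through a non-negative increasing function. This gives
bounds for all parameters at once. A maximum principle then sharpens them in the
region $r\ll R$.

\subsection{Organization}

Section~\ref{sec:exist} derives the basic identities and proves
Theorem~\ref{main}(i), with three technical steps deferred to
Section~\ref{sec:app}. The rest of Theorem~\ref{main}, and Corollary~\ref{iff},
are proved in Section~\ref{sec:est}. Theorem~\ref{allorders} is proved in
Section~\ref{sec:exp}.

\medskip\noindent{\bf Remarks on notation}:

$\bullet$ $L^2$ refers to the measure $r\,dr$ on $(0,\infty)$, and $t=\log r$;

$\bullet$ $f\lec g$ means $f\le Cg$, and $f\asymp g$ means $f\lec g\lec f$.
Outside Section~\ref{sec:exp}, $C$ is absolute.

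\section{Existence of Co-rotational Skyrmions}\label{sec:exist}

\subsection{The profile equation}

Let $v\in X_j\cap L^2$ be a nonzero solution of \eqref{EL}. We use the following
standard ODE facts. The function $v$ is analytic on $(0,\infty)$, and $v_r\ne0$
wherever $v\in\pi\Z$. Both $v$ and $v_r$ decay exponentially as $r\to\infty$, and
$v_r$ has a finite nonzero limit as $r\to0$. Set
\[
 S(u):=\int_0^u\sin^2w\,dw,\qquad F(r,u):=rV(u)-\ka S(u),\qquad
 D:=\tfrac12(v_t^2-\sin^2v).
\]
Then $D$ vanishes at $r=0$ and $r=\infty$, and \eqref{EL} gives
\begin{equation}\label{poho}
 D_r=\big(r^2V'(v)-\ka r\sin^2v\big)v_r,\qquad
 \frac Dr-F(r,v)=\int_r^\infty\Big(\frac D{r'^2}+V(v)\Big)dr' .
\end{equation}
Wherever $0<v<\pi$, define
\begin{gather*}
 x:=\cot\frac v2,\qquad y:=\frac rx,\qquad p:=\frac{x_t}x=-\frac{v_t}{\sin v},
 \qquad q:=p-1=-\frac{y_t}y,\qquad z:=\frac q{r^2},\\
 \chi:=\frac{x^2}{1+x^2},\qquad \theta:=\chi^2 .
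\end{gather*}
Direct computation shows that
\begin{equation}\label{dict}
 \sin v=\frac{2\chi}x,\qquad d\theta=\frac{4x^3\,dx}{(1+x^2)^3},\qquad
 r^2\theta_t=4\chi^3py^2,\qquad D=2(2+q)zy^2\theta .
\end{equation}
In these variables \eqref{EL} takes the two forms
\begin{equation}\label{sys}
 D_t=\Gamma\,\theta_t,\qquad p_t=(p^2-1)\cos v+\chi\Gamma,
\end{equation}
where
\begin{equation}\label{Gamma}
 \Gamma:=2y\Big(\ka-\frac{rV'(v)}{\sin^2v}\Big)=y^2n-\be^2r^2,\qquad
 n:=\frac{2\ka}y-2b+\be^2 .
\end{equation}

\subsection{Lower bounds}

Let $W:=\sqrt{2V}$, $\ka_c:=\be k_c(\al)=\frac2\pi\int_0^\pi W$, and
$B(u):=\int_0^uW-\ka_cS(u)$. The function $B$ is odd and $2\pi$-periodic, and
$B(\pi)=0$. The next lemma is proved in Section~\ref{app:wall}.

\begin{lem}\label{wall}
We have $|B|\le W|\sin u|$ on $\R$, $B\ge0$ on $[\pi,\frac{3\pi}2]$, and
$B\ge-\frac{\ka_c}2\sin u\,(1-\cos u)$ on $[0,\pi]$.
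\end{lem}

Hence $A(u):=\int_0^uB/W$ is even and $2\pi$-periodic, with $|A'|\le|\sin u|$.
Let $e(u)\,r\,dr$ be the energy density for $k=k_c$. Then
\begin{equation}\label{calib}
\begin{split}
 r\,e(u)+\big(rB(u)+A(u)\big)_r
 &=\frac r2(u_r+W)^2+\frac{\sin^2u}{2r}+A'(u)(u_r+W)\\
 &\ge\mathbf 1_{[\pi,3\pi/2]}(u)\,|\sin u|\,(u_r)_+ .
\end{split}
\end{equation}
The added derivative is a radial form of the null Lagrangians used in
\cite{DMSS,Duan,Li}. Integrating \eqref{calib} gives
$E_{k_c,\al,\be}\ge A(j\pi)$ on $X_j\cap L^2$. Since $E$ is affine in $k$, for
$0<k\le k_c$ and $u\in X_j\cap L^2$ we obtain
\begin{equation}\label{lower}
 E(u)\ge\Big(1-\frac k{k_c}\Big)E_{0,\al,\be}(u)-
 \begin{cases}0,&j\text{ even},\\2,&j\text{ odd}.\end{cases}
\end{equation}

\subsection{Existence of a minimizer}

Put $\cC_j:=\{u\in X_j\cap L^2:0\le u\le\pi\}$ for $j=0,1$. We quote two facts
from \cite[Sections 2.3 and 4.4]{GW}.
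\begin{enumerate}
\item[(a)] For every $k>0$ and $\al\le1$ there is $u\in\cC_1$ with $E(u)<2$.
\item[(b)] If $u_i\in X_1\cap L^2$ and $E_{0,\al,\be}(u_i)$ is bounded, then a
subsequence converges locally uniformly on $(0,\infty)$ to some
$v\in X_j\cap L^2$, and $\liminf E(u_i)\ge E(v)+2|j-1|$.
\end{enumerate}
(In \cite{GW}, (b) is proved for minimizing sequences, but only the boundedness
is used.) Completing the square and integrating by parts,
\[
 E(u)=1-\cos u(0)+G(u),\qquad
 G(u):=\int_0^\infty\Big(\frac{(ru_r+\sin u)^2}{2r}+F(r,u)\Big)dr .
\]
Since $F>0$ for $u<0$, comparison with $v_+$ shows that a minimizer $v$ on
$X_1\cap L^2$ is non-negative. Let $r_0$ be the largest radius at which $v=\pi$,
with $r_0=0$ if there is none. The next two statements are proved in
Sections~\ref{app:mono} and~\ref{app:pi}.

\begin{lem}\label{mono}
Suppose that a nonzero solution $v$ of \eqref{EL} minimizes $G$ on $X_1\cap L^2$,
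or on $\cC_0\cup\cC_1$. Then $p\ge1$ on $(r_0,\infty)$.
\end{lem}

\begin{lem}\label{belowpi}
If $k\le k_c$ and $v$ minimizes $E$ on $X_1\cap L^2$, then $r_0=0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $k>k_c$. Since $\int_0^{2\pi}W=\pi\ka_c<\pi\ka$, there is a Lipschitz
function $U$ on $\R$, equal to $2\pi$ near $-\infty$ and to $0$ near $+\infty$,
with $\int(\frac12U'^2+V(U))<\pi\ka$. Let $u=\pi(1+r)$ on $[0,1]$ and $u=U(r-r_1)$
on $[1,\infty)$. Then $E(u)\to-\infty$ as $r_1\to\infty$, so there is no
minimizer. There is none for $(k,\al)=(\frac4\pi,1)$ either, by
\cite[Theorem 2.2]{DMSS}. Lemmas~\ref{mono} and~\ref{belowpi} now show that every
minimizer is a skyrmion profile.

Let $k<k_c$. By \eqref{lower}, fact (b) applies to a minimizing sequence. If the
limit had $j\ne1$, then \eqref{lower} would give $E(v)+2|j-1|\ge2$, contradicting
(a). So the limit is a minimizer.

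Let $\al<1$ and $k>0$. Then $S/V$ is bounded on $(0,\pi]$, so
$F(r,u)\ge\frac12rV(u)$ for $u\in[0,\pi]$ and large $r$. Thus (b) applies to a
minimizing sequence in $\cC_1$. Its limit $v\in\cC_0\cup\cC_1$ satisfies
$G(v)\le\inf_{\cC_1}G<0$. Moreover $\inf_{\cC_1}G\le G(u)$ for $u\in\cC_0$. To see
this, test with $\max(u,w_i)$, where $w_i\in\cC_1$ are truncated rescalings of $Q$
with shrinking supports and $E_e(w_i)\to2$. So $v\ne0$ minimizes $G$ on
$\cC_0\cup\cC_1$. It solves \eqref{EL}, because the obstacles $0$ and $\pi$ do,
and hence $0<v<\pi$ on $(0,\infty)$. By Lemma~\ref{mono}, $v_t\le-\sin v$
everywhere. Therefore $v\in\cC_1$, and $v$ is a skyrmion profile.

Finally let $\al<1$ and $k=k_c$. For $k'<k_c$ there is a minimizer
$v_{k'}\in\cC_1$. Since $S\ge0$ on $[0,\pi]$, every $u\in X_1\cap L^2$ satisfies
\[
 E_{k',\al,\be}(u)\ge E_{k',\al,\be}(v_{k'})\ge E_{k_c,\al,\be}(v_{k'})
 \ge\min_{\cC_1}E_{k_c,\al,\be}.
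\]
Letting $k'\uparrow k_c$ shows that a minimizer on $\cC_1$ also minimizes on
$X_1\cap L^2$.
\end{proof}

\section{Convergence Rate Estimates}\label{sec:est}

In this section $v$ is any normalized skyrmion profile, so $x=y=1$ at $r=1$.
Minimality is not used. Note that $R>1$ and $\be R>1$. Write
\[
 L:=1+\log R,\qquad \rho:=\frac{\max(r,1)}R,\qquad \la:=1+\log_+\frac1\rho .
\]

\subsection{Equation for the local scale}

\begin{lem}\label{sign}
We have $q\ge0$, and $n$ is non-negative and non-decreasing.
\end{lem}

\begin{proof}
Since $p\ge0$, the sets $\{q<0\}$ and $\{D<0\}$ coincide. On a component of this
set $y$ increases strictly, so $\Gamma/y^2=n-\be^2x^2$ decreases strictly. By
\eqref{sys}, $D$ is first non-decreasing and then non-increasing there. It
vanishes at both ends of the component, so $D\ge0$, a contradiction. Thus
$q\ge0$, $y$ is non-increasing, and $n$ is non-decreasing. If $n(0+)<0$, then
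\eqref{sys} would give $D<0$ near $r=0$.
\end{proof}

Integrating \eqref{sys} over the radii in $[r,\infty)$ gives the identity
\begin{equation}\label{balance}
 D(r)+\int_{[r,\infty)}y^2n\,d\theta=\be^2\int_{[r,\infty)}r'^2\,d\theta ,
\end{equation}
in which all three terms are non-negative.

\subsection{Global bounds}

\begin{lem}\label{global}
If $r\ge1$ and $r^2\ge4R^2y(r)$, then
\begin{equation}\label{plow}
 p^2\ge1+\tfrac14\be^2r^2 .
\end{equation}
In particular $q\ge\frac25$ for $r\ge2R$. Moreover,
\begin{equation}\label{rough}
 (2+q)z\lec\be^2\la\quad(r>0),\qquad\quad y^2n\lec\be^2r^2\la\quad(r\ge1).
\end{equation}
\end{lem}

\begin{proof}
The hypothesis of \eqref{plow} persists as $r$ increases. It implies
$y^2n\le2\ka y+\be^2y^2\le2\be^2R^2y\le\frac12\be^2r^2$. Since $\chi\ge\frac12$,
\eqref{sys} gives $p_t\le p^2-1-\frac14\be^2r^2$. If the right side were negative
at some point, it would remain so and force $p$ below $1$. This proves
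\eqref{plow}. For $r\ge2R$ we have $\be r\ge2$, so $q\ge\sqrt2-1>\frac25$.

Let $r\ge1$. By the last bound and the monotonicity of $y$,
$\int_t^\infty y^2dt'\lec y^2\la$. Also $\int_t^\infty qy^2dt'=\frac12y^2$. Hence,
by \eqref{dict},
\begin{equation}\label{tail}
 \int_{[r,\infty)}r'^2\,d\theta\le4\int_t^\infty(1+q)y^2\,dt'\lec y^2\la .
\end{equation}
On the other hand $\theta\ge\frac14$, and by Lemma~\ref{sign},
\[
 \int_{[r,\infty)}y^2n\,d\theta\ge nr^2\int_{[r,\infty)}\frac{d\theta}{x^2}
 =\frac{nr^2}{(1+x^2)^2}\ge\frac{ny^4}{4r^2}.
\]
Now \eqref{balance} gives both parts of \eqref{rough} for $r\ge1$. In particular
$n(1)\lec\be^2L$. For $r\le1$ we have $x\le1$, and
\[
 D\le n(1)r^2\int_{(0,r]}\frac{d\theta}{x^2}\le2n(1)r^2x^2\le2n(1)r^2\sin^2v .
\]
So $(2+q)z=(p^2-1)/r^2\le4n(1)\lec\be^2L$.
\end{proof}

\subsection{Core estimates}

We now take $R\ge R_0$, where the absolute constant $R_0\ge2$ will be enlarged
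finitely many times. Then
\begin{equation}\label{sizes}
 \be^2=\frac{1+\ka}{R^2-1}\asymp\frac{1+\ka}{R^2},\qquad
 \ell\asymp\min\Big(L,\frac1\ka\Big).
\end{equation}
Consider, as a function of $s:=x^2$,
\[
 \phi:=\frac D{4\be^2\theta}=\Big(1+\frac q2\Big)\frac{y^2z}{\be^2}.
\]
By \eqref{sys},
\begin{equation}\label{Gphi}
 \be^{-2}\Gamma=4\phi+2s(1+s)\phi_s .
\end{equation}
Since $4\be^2\phi$ is an average of $\Gamma$, both $\phi$ and $s\phi_s$ are
bounded near $s=0$. From \eqref{Gamma},
$\Gamma_t=2r^2\big((\ka y-y^2n)z-\be^2\big)$, while $s_t=2ps$. Differentiating
\eqref{Gphi} therefore gives
\begin{equation}\label{phieq}
 \cL\phi=\frac{y^2}p\Big((\ka y-y^2n)\frac z{\be^2}-1\Big)
 =\frac{\ka y-y^2n}{p(1+q/2)}\,\phi-\frac{y^2}p,
\end{equation}
where
\begin{equation}\label{Ldef}
 \cL f:=2s(1+s)f_{ss}+(4s+6)f_s=\frac{2(1+s)^2}{s^2}\Big(\frac{s^3}{1+s}f_s\Big)_s .
\end{equation}
We use the following {\it maximum principle}. Suppose that $f$ and $sf_s$ are
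bounded on $(0,s_1]$, that $f(s_1)\le0$, and that $\cL f\ge0$ wherever $f>0$. Then
$f\le0$. This follows by integrating $f_+\big(\frac{s^3}{1+s}f_s\big)_s$ by parts.

\begin{lem}\label{core}
There is an absolute constant $\e\in(0,\frac14)$ such that, for $R\ge R_0$ and
$r\le\e R$,
\[
 \tfrac12\le y\le2,\qquad |y-1|+q\lec\rho^2\la,\qquad z\lec\be^2\ell .
\]
\end{lem}

\begin{proof}
We first show that $|y-1|\lec\rho^2\la$ for $r\le R$. If $\ka\le1$, then
\eqref{rough} and \eqref{sizes} give $q\lec(r/R)^2\la$, and we integrate
$(\log y)_t=-q$ from $r=1$. If $\ka\ge1$, we use
\begin{equation}\label{nsplit}
 n=n(1)+2\ka\Big(\frac1y-1\Big),\qquad 0\le n(1)\lec\be^2L .
\end{equation}
For $r\le1$, the inequality $n\ge0$ gives $0\le1-1/y\lec L/R^2$. For $r\ge1$,
\eqref{rough} gives $y(1-y)\lec\rho^2\la$. By continuity, $y\ge\frac12$ until
$\rho$ reaches a small absolute constant, and beyond that point the claim is
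trivial.

It follows from \eqref{nsplit} that
\begin{equation}\label{mbound}
 y^2n\lec\be^2L+\ka\rho^2\la\qquad(r\le R).
\end{equation}
If $\ka\ge1/L$, then $\be^2L\lec\ka L^2/R^2$. So we can choose $\e$, and then
$R_0\ge1/\e$, such that for $r\le2\e R$ we have $\frac12\le y\le2$, and also
$y^2n\le\ka/4$ in the case $\ka\ge1/L$.

If $\ka\le1/L$, the bound on $z$ is contained in \eqref{rough}. Let $\ka\ge1/L$.
Since $\int q\,dt\le\log2$ over $\e R\le r\le2\e R$, there is $r_1$ in this
interval with $q(r_1)\le1$. At that point $\phi\lec(\be R)^{-2}\le1/\ka$. Next
consider a point $r\le r_1$ at which $\cL\phi<0$. By \eqref{phieq},
$z\le4\be^2/\ka$ there. Also $q\lec1$ there, by this bound if $\ka\ge1$ and by
\eqref{rough} if $\ka\le1$. Hence again $\phi\lec1/\ka$. The maximum principle,
applied to $\phi-C/\ka$ with $C$ large, gives $z\lec\be^2/\ka$ on $(0,r_1]$.
Together with \eqref{rough} this proves $z\lec\be^2\ell$. It also gives
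$q\lec\rho^2$ when $\ka\ge1$, which was the remaining case of the bound on $q$.
\end{proof}

\subsection{Parameter relation}

\begin{prop}\label{param}
For $R\ge R_0$, at $s=1$ we have
$|\phi-\ell|+|\phi_s|\lec R^{-\min(\ka,1)/4}$.
\end{prop}

\begin{rem}
At $r=1$ we have $\Gamma=2(\ka-b)$, so \eqref{Gphi} reads
$k/\be-(1-\al)=2(\phi+\phi_s)$. Thus Proposition~\ref{param} proves
\eqref{relation} for $R\ge R_0$.
\end{rem}

\begin{proof}
We work on the interval $0<s\le s_1$ corresponding to $r\le\e R$. There
$\omega:=\sqrt{1+s}/R$ satisfies $\rho\asymp\omega\le1$, and
$\omega(s_1)\asymp1$. Lemma~\ref{core} gives $\phi\lec\ell$, so $\ka\phi\lec1$ and
$\be^2L\phi\lec L^2/R^2$. Hence \eqref{phieq} and \eqref{mbound} yield
\begin{equation}\label{linear}
 |\cL\phi-\ka\phi+1|\lec\rho^2\la+L^2/R^2\lec\omega .
\end{equation}
The barriers below are built from the formula
\[
 \cL\omega^\nu=\nu\,\frac{(1+\nu/2)s+3}{1+s}\,\omega^\nu .
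\]

If $\ka\le1$, set $\phi_0:=(1-\omega^\ka)/\ka$ and
$\Phi:=2\omega^{\ka/4}-\omega+R^{-\ka}(1+s)^{-1/2}$. Then
\begin{gather*}
 |(\ka-\cL)(\phi-\phi_0)|\lec\omega+\ka\omega^\ka+\frac{\omega^\ka}{1+s},\\
 (\ka-\cL)\Phi\ge\frac12\Big(\omega+\ka\omega^{\ka/4}
 +\frac{R^{-\ka}}{\sqrt{1+s}}\Big).
\end{gather*}
At $s_1$ we have $|\phi-\phi_0|\lec1\lec\Phi$, by \eqref{rough}.

If $\ka\ge1$, set $\phi_0:=1/\ka$ and $\Phi:=\omega^{1/4}/\ka$. Then
$|(\ka-\cL)(\phi-\phi_0)|\lec\omega$ and $(\ka-\cL)\Phi\ge\frac14\omega^{1/4}$.
At $s_1$ we have $|\phi-\phi_0|\lec1/\ka\lec\Phi$.

In both cases the maximum principle gives $|\phi-\phi_0|\lec\Phi$. For $s\le1$
this implies $|\phi-\ell|+|\ka\phi-1|\lec R^{-\min(\ka,1)/4}$. By \eqref{linear},
$|\cL\phi|$ obeys the same bound there. Finally, by \eqref{Ldef}, the value of
$\phi_s$ at $s=1$ is $\int_0^1s^2(1+s)^{-2}\cL\phi\,ds$.
\end{proof}

\subsection{Remainder and derivative estimates}

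\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $\xi:=v-Q$ and $h:=\sin Q=2r/(1+r^2)$. Define
\begin{equation}\label{eta}
 \eta:=v_r+\frac{\sin v}r=-2\chi yz,\qquad\text{so that}\qquad
 \|\eta\|_{L^2}^2=\int q^2\sin^2v\,dt=2\int\theta z\,|d(y^2)| .
\end{equation}
Since $Q_r+\sin Q/r=0$,
\begin{equation}\label{etaxi}
 |\xi_r-\eta|\le|\xi|/r .
\end{equation}
This remains true if $Q$ is replaced by a rescaling, so it suffices to prove the
lower bounds for $\eta$. Recall that $v=2\arctan(y/r)$, with $y\ge1$ for $r\le1$
and $y\le1$ for $r\ge1$. Therefore
\begin{equation}\label{xiy}
 \sin v\le h,\qquad |\xi|\lec h\min(1,|y-1|).
\end{equation}

{\it Upper bounds for $R<R_0$.} Here $\be\gec1$, and $q\lec\be r$ by
\eqref{rough}. So $|\eta|\lec\be h$. The part of $\|\eta\|_{L^2}^2$ coming from
$r\le1$ is $\lec\be\int p\sin^2v\,dt=2\be$. The part coming from $r\ge1$ is
$\lec\be$, because $z\lec\be$ there. With \eqref{etaxi} and \eqref{xiy}, this gives
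$\|\xi\|_X^2+\|\xi\|_{X^\infty}\lec\be\asymp\be/R$.

We record a consequence. Integrating the first identity in \eqref{poho} gives
\[
 \ka\int\sin^2v\,|v_r|\,r\,dr=2\int V(v)\,r\,dr\ge\be^2\int\sin^2v\;r\,dr ,
\]
and $|v_r|\lec\be$. Also, $n(1)\ge0$ gives $b\le\be^2R^2$. Hence
\begin{equation}\label{far}
 R<R_0\quad\Longrightarrow\quad k\gec1\ \text{ and }\ 2-\al\lec1 .
\end{equation}

{\it Upper bounds for $R\ge R_0$.} For $r\le\e R$, Lemma~\ref{core} gives
$z\lec\be^2\ell$, and hence $|y-1|\lec\be^2\ell(1+r^2)$. So
$|\eta|+|\xi|/r\lec\be^2\ell$ there. For $r\ge\e R$, \eqref{rough} gives
$q\lec\be r$, so $z\lec\be/R$, and $|\xi|/r\lec R^{-2}\le\be/R$. This proves the
bound in $X^\infty$. By Lemma~\ref{core} and \eqref{eta},
\[
 \|\eta\|_{L^2}^2+\|\xi/r\|_{L^2}^2\lec
 \int_{r\le\e R}h^2\rho^4\la^2\,dt+\int_{r\ge\e R}h^2\,dt+\sup_{r\ge\e R}z
 \lec\frac1{R^2}+\frac\be R\lec\frac\be R .
\]

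{\it Lower bounds.} Let $\delta:=1/R_0\le\e$, and consider the interval on which
$\delta^2/8\le y\le\delta^2/4$. There $r\ge\max(1,\delta R)$, trivially if $R<R_0$
and by Lemma~\ref{core} otherwise. So \eqref{plow} applies, and since
$\be r\ge\delta$ it gives $q\gec\be r$. Also $r\lec R$, because
$y\le(2R/r)^{2/5}$ for $r\ge2R$. Thus $z\gec\be/R$ on this interval. By
\eqref{eta}, both $\|\eta\|_{L^2}^2$ and $\|\eta\|_{L^\infty}$ are $\gec\be/R$.

It remains to show that $\|\eta\|_{L^\infty}\gec\be^2\ell$. If $R<R_0$, or if
$R\ge R_0$ and $\ka\ge1$, then $\be^2\ell\le\be^2/\ka\lec\be/R$, by \eqref{far} or
\eqref{sizes} respectively. In the remaining case
$R^{-\ka/4}\lec(1+\ka L)^{-1}\asymp\ell/L$. For $R_0$ large,
Proposition~\ref{param} then gives $\phi\ge\ell/2$ at $r=1$, so
$|\eta(1)|=z(1)\gec\be^2\ell$.
\end{proof}

\subsection{Energy asymptotics}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
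By \eqref{far}, we may choose $\La_0$ so that $\La\ge\La_0$ forces $R\ge R_0$. We
prove all three statements assuming only $R\ge R_0$. Relation \eqref{relation} is
already established.

Put $\tilde b:=b-\frac12\be^2$. Use $r\sin^2v\,|dv|=2y\,d\theta$, and integrate the
potential term by parts, to get
\begin{equation}\label{Eid}
 E(v)=2+\frac12\|\eta\|_{L^2}^2
 +\int\Big(-2\ka y+\tilde by^2+\frac12\be^2r^2\Big)d\theta .
\end{equation}
For $1\le r\le\e R$, \eqref{dict} and Lemma~\ref{core} give
$r^2\theta_t=4+O(\rho^2\la+r^{-2})$. Also $1-\theta(\e R)\lec R^{-2}$. With
\eqref{tail}, it follows that
\[
 \int r^2d\theta=4\log R+O(1),\qquad \int|y-1|\,d\theta\lec\frac{L^2}{R^2},\qquad
 \int(y-1)^2d\theta\lec\frac1{R^2}.
\]
Now $-2\ka y+\tilde by^2=-2\ka+\tilde b-n(1)(y-1)+\tilde b(y-1)^2$, where
$n(1)\lec\be^2L$ and $|\tilde b|\le\be^2R^2$. Since
$\|\eta\|_{L^2}^2\lec\be/R\le\be^2$, we arrive at
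\begin{equation}\label{Ered}
 E(v)=2-2k\be+T\be^2+O(\be^2),\qquad T:=1-\al+2\log R .
\end{equation}

Next we compare $a:=k/\be$ with $T$. We have $0\le\log R-\ell\le L^2\min(\ka,1)$,
so $a\lec T$ by \eqref{relation}. By \eqref{sizes},
$\min(\ka,1)\lec aR^{-2}$. Using \eqref{relation} again,
\[
 |a-T|\lec1+L^2\min(1,TR^{-2}).
\]
For $R_0$ large this gives $a\asymp T$ and $(a-T)^2\lec1+L^4TR^{-2}\lec T$. So
\eqref{Ered} becomes
\[
 E(v)=2-\frac{k^2}T+\frac{\be^2}T(a-T)^2+O(\be^2)=2-\frac{k^2}{T+O(1)} .
\]
Finally, $R^2=1+a+a^2/k^2\asymp T+T^2/k^2$, so $T=1-\al+\log(T+T^2/k^2)+O(1)$.
Since $T\ge1$, this forces $T\asymp\La$. Hence $\be\asymp k/\La$ and
$R^2\asymp\La+\La^2/k^2$. This proves \eqref{energy} and, by \eqref{dist},
also \eqref{explicit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
If $R<R_0$, both quantities are $\gec1$, by \eqref{dist} and \eqref{far}. If
$R\ge R_0$, then \eqref{explicit} says that $\|v-Q\|_X^2\asymp\min(\La d^2,d)$,
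where $d:=k\La^{-3/2}$. This tends to zero exactly when $d$ does. For $k\ge1$ we
have $d=k(2-\al)^{-3/2}$. For $k<1$,
\[
 d\le k(2-\al)^{-3/2}\le d\,(1+\log(1/k))^{3/2}\lec d^{1/2}.\qedhere
\]
\end{proof}

\section{Expansion to All Orders}\label{sec:exp}

Here we prove Theorem~\ref{allorders}. Let $-M\le\al\le1$ and let $k$ be small. By
Theorem~\ref{main}, $\be$ is small, $R\asymp1/\be$, and $a:=k/\be\asymp L_\be$. We
write $O^*(\be^j)$ for a quantity bounded by $C\be^jL_\be^C$, where $C$ depends
only on $M$ and on the order of the expansion.

The inner variable is $\tau:=r^2$ and the outer variable is $\sigma:=\be^2r^2$. A
dot denotes $d/d\sigma$. The two regions meet at
\[
 \tau_*=\mu/\be,\qquad\sigma_*=\mu\be,\qquad \mu\in[1,2].
\]
All estimates are uniform in $\mu$. At the end we use the freedom in $\mu$ to
remove the odd powers of $\be$.

\subsection{Inner region}

On $[0,\tau_*]$ let $g:=\dot y=-yz/(2\be^2)$, which is $O^*(1)$ by \eqref{rough}.
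We have $D=8\be^2\theta(\be^2\tau g^2-yg)$ and $\theta=\tau^2/(\tau+y^2)^2$. So the
integrated form of $D_t=\Gamma\theta_t$ is $g=\mathcal T(g)$, where
\[
 \mathcal T(g):=\frac{\be^2\tau g^2}y-\frac{(\tau+y^2)^2}{4\tau^2y}\int_0^\tau
 \frac{\big(2ay-(1-2\al)y^2-\tau'\big)\,y\,(y-2\be^2\tau'g)}{(\tau'+y^2)^3}
 \,\tau'd\tau'
\]
and $y=1+\be^2\int_1^\tau g\,d\tau'$. The function $g$ enters only through $y-1$,
$\be^2\tau g$ and $\be^2\tau g^2$, and $\be^2\tau_*\le2\be$. Moreover
\[
 \frac{(1+\tau)^2}{\tau^2}\int_0^\tau\frac{\tau'd\tau'}{(1+\tau')^2}=O^*(1).
\]
So on functions of size $O^*(1)$, the map $\mathcal T$ has Lipschitz constant
$O^*(\be)$ in the supremum norm. In particular $g=g_1+O^*(\be)$, where
\begin{equation}\label{g1}
 g_1:=\mathcal T(0)=-\frac{a+\al}4
 +\frac{(1+\tau)^2}{4\tau^2}\Big(\log(1+\tau)-\frac\tau{1+\tau}\Big).
\end{equation}

Let $\cI$ be the algebra of continuous functions on $[0,\infty)$, independent of
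all parameters, which have an asymptotic expansion
$\sum_{i\ge0}\tau^{-i}\pi_i(\log\tau)$ at infinity with polynomials $\pi_i$.
Termwise integration shows that, for each integer $j\ge0$, the maps
\begin{equation}\label{innerops}
 \psi\mapsto\frac1{(1+\tau)^{j+1}}\int_1^\tau(1+\tau')^j\psi\,d\tau',\qquad
 \psi\mapsto\frac{(1+\tau)^{2-j}}{\tau^2}\int_0^\tau(1+\tau')^{j-2}\psi\,\tau'd\tau'
\end{equation}
preserve $\cI$. Let $\zeta:=\be^2(1+\tau)=O(\be)$, and let $\Pin$ be the set of
polynomials in $a,\al,\zeta$ with coefficients in $\cI$.

\begin{lem}\label{inner}
For each $N\ge1$ there is $g_N\in g_1+\zeta\Pin$ with $g=g_N+O^*(\be^N)$ on
$[0,\tau_*]$.
\end{lem}

\begin{proof}
Given $g_N$, the Lipschitz bound gives $g=\mathcal T(g_N)+O^*(\be^{N+1})$. In
$\mathcal T(g_N)$, both $y-1$ and $\be^2\tau g_N$ belong to $\zeta\Pin$, the former
by the first map in \eqref{innerops}. Write
$\tau+y^2=(1+\tau)\big(1+\frac{y^2-1}{1+\tau}\big)$. Replace the negative powers of
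$y$ and of the last factor by Taylor polynomials of degree $N$. This changes
$\mathcal T(g_N)$ by $O^*(\be^{N+1})$. The integrand is now $\tau'(1+\tau')^{-2}$
times an element of $\Pin$. By the second map in \eqref{innerops}, the result
$g_{N+1}$ lies in $\Pin$. Its part of degree zero in $\zeta$ is $\mathcal T(0)$.
\end{proof}

\subsection{Outer region}

In the variable $\sigma$, the second equation in \eqref{sys} reads
\begin{equation}\label{outereq}
 4\sigma\ddot y-y=Uy,\qquad
 U:=\frac{\be^2}{\sigma+\be^2y^2}\big(8\sigma\dot y^2-8y\dot y-2ay-2\al y^2\big).
\end{equation}
For $U=0$ the decaying solution is $\K(\sigma):=\sqrt\sigma K_1(\sqrt\sigma)$. It
is positive and decreasing, $\K(0)=1$, and as $\sigma\to0$,
\begin{equation}\label{Kdot}
 \dot\K=-\tfrac12K_0(\sqrt\sigma)
 =\tfrac14\log\tau-\tfrac12L_\be+O(\sigma|\log\sigma|).
\end{equation}
The first two terms in the bracket in \eqref{outereq} add up to
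$2(2+q)zy^2/\be^2$. So Lemma~\ref{global} gives
$|U|\lec\be^2L_\be\,\sigma^{-1}(1+\sigma)^{-1/5}$ on $[\sigma_*,\infty)$. With $U$
regarded as given, the linear problem
\begin{equation}\label{volterra}
 \dot f=-\frac1{\K^2}\int_\sigma^\infty\frac{\K^2Uf}{4\sigma'}\,d\sigma',\qquad
 f=1-\int_\sigma^\infty\dot f\,d\sigma'
\end{equation}
is therefore solvable by contraction in $L^\infty(\sigma_*,\infty)$, and
\begin{equation}\label{f1}
 f=1+O^*(\be^2),\qquad\dot f=O^*(\be).
\end{equation}
Both $\K f$ and $y$ are decaying solutions of $4\sigma\ddot w=(1+U)w$. Since
$1+U>0$, they are proportional:
\[
 y=c\,\K f,\qquad c=1+O^*(\be),
\]
where the value of $c$ is read off at $\sigma_*$.

Now substitute $y=c\K f$ into $U$. Then \eqref{volterra} becomes a nonlinear fixed
point equation $f=\mathcal S(f)$. Use the norm
$\|f\|:=\sup_{\sigma\ge\sigma_*}(|f|+|\dot f|)$. On bounded sets, $Uf$ and its
derivatives with respect to $f$ and $\dot f$ are
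$O^*(\be^2)\sigma^{-1}e^{-\sqrt\sigma/2}$. So $\mathcal S$ has Lipschitz constant
$O^*(\be^2/\sigma_*)=O^*(\be)$.

Let $\cJ$ be the set of continuous functions on $(0,\infty)$, independent of all
parameters, which decay faster than every power at infinity and have an
asymptotic expansion $\sum_{i\ge0}\sigma^i\pi_i(\log\sigma)$ at zero. It contains
$\K$ and $\dot\K$. It is closed under sums, products, multiplication by $\sigma$
and, for integers $j\ge0$, the maps
\begin{equation}\label{outerops}
 \psi\mapsto\frac{\sigma^j}{\K^2}\int_\sigma^\infty
 \frac{\K^2\psi}{\sigma'^{\,j+1}}\,d\sigma',\qquad
 \psi\mapsto\sigma^j\int_\sigma^\infty\frac\psi{\sigma'^{\,j}}\,d\sigma' .
\end{equation}
Let $\hat\zeta:=\be^2/\sigma\le\be$, and let $\Pout$ be the set of polynomials in
$a,\al,c,\hat\zeta$ with coefficients in $\cJ$.

\begin{lem}\label{outer}
For each $N\ge1$ there is $f_N$, with $f_N-1$ and $\dot f_N$ in $\hat\zeta\Pout$,
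such that $\|f-f_N\|=O^*(\be^N)$.
\end{lem}

\begin{proof}
By \eqref{f1} we may take $f_1=1$. Given $f_N$, we have
$\|f-\mathcal S(f_N)\|=O^*(\be^{N+1})$. In $\mathcal S(f_N)$, the bracket in
\eqref{outereq} belongs to $\Pout$, and its prefactor is
$\hat\zeta(1+\hat\zeta y^2)^{-1}$. Truncating this geometric series after $N$
terms changes $\mathcal S(f_N)$ by $O^*(\be^{N+1})$, and puts $Uf_N$ in
$\hat\zeta\Pout$. By \eqref{outerops}, the resulting function $f_{N+1}$ has the
required form.
\end{proof}

\subsection{Matching and energy}

\begin{proof}[Proof of Theorem~\ref{allorders}]
Call a quantity {\it expandable} if, for every $N$, it agrees up to $O^*(\be^N)$
with a fixed polynomial in
\[
 \mu\be,\quad\be/\mu,\quad\log\be,\quad\log\mu,\quad\al,\quad a,\quad c .
\]
At the matching point, $\sigma_*=\mu\be$, $1/\tau_*=\hat\zeta=\be/\mu$ and
$\zeta=\mu\be+(\mu\be)(\be/\mu)$. So the values there of elements of $\Pin$ and
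$\Pout$ are expandable.

Equate the inner and outer expressions for $y$ and $\dot y$ at this point, using
Lemmas~\ref{inner} and~\ref{outer}. By \eqref{g1} and \eqref{Kdot}, the leading
terms of these two equations are
\[
 1=c,\qquad
 -\tfrac14(a+\al)+\tfrac14(\log\tau_*-1)
 =c\,\big(\tfrac14\log\tau_*-\tfrac12L_\be\big).
\]
The full equations can thus be written as
\begin{equation}\label{match}
 c=1+\mathcal R_1,\qquad a=2L_\be-1-\al+\mathcal R_2,
\end{equation}
where $\mathcal R_1,\mathcal R_2$ are expandable and each of their monomials
contains $\mu\be$ or $\be/\mu$. Each substitution of \eqref{match} gains one such
factor. After finitely many substitutions, $a$ and $c$ disappear from any
expandable quantity $Z$, up to a prescribed order:
\begin{equation}\label{Z}
 Z=\sum_{i+j<2N}\be^{i+j}\mu^{i-j}\pi_{ij}(\log\be,\log\mu,\al)+O^*(\be^{2N}).
\end{equation}
Suppose that $Z$ does not depend on $\mu$. The functions $\mu^i\log^j\mu$ are
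linearly independent on $[1,2]$. So there is a finite signed measure on $[1,2]$,
with integral one, which annihilates the finitely many non-constant ones that
occur in \eqref{Z}. Integrating \eqref{Z} against it leaves only terms with $i=j$.
Thus $Z$ has an expansion in powers of $\be^2$ whose coefficients are polynomials
in $L_\be$ and $\al$. These polynomials do not depend on $N$, since for each $\al$
there are profiles with $\be\to0$. Taking $Z=a$ gives the first expansion in
\eqref{series}, and \eqref{match} identifies $P_0$.

For the energy, use $\int\Gamma\,d\theta=0$ in \eqref{Eid} to get
$E(v)=2+\frac12\|\eta\|_{L^2}^2-\ka\int y\,d\theta$. Since $\eta=4\be^2\chi\dot y$,
\[
 \frac{\|\eta\|_{L^2}^2}{\be^2}=8\int_0^\infty\theta\dot y^2\,d\sigma,\qquad
 \frac{E(v)-2}{\be^2}=\int_0^\infty\theta\,(4\dot y^2+a\dot y)\,d\sigma .
\]
Split the integrals at $\sigma_*$ and insert Lemmas~\ref{inner} and~\ref{outer},
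expanding $\theta$ as in their proofs. In the outer region the errors carry the
integrable factor $e^{-\sqrt\sigma/2}$. By the first map in \eqref{innerops} and
the second map in \eqref{outerops}, both integrals are expandable. The inner parts
are $O^*(\be)$. Since
$4\int_0^\infty\dot\K^2d\sigma=2\int_0^\infty K_0(w)^2w\,dw=1$ and
$\int_0^\infty\dot\K\,d\sigma=-1$, the leading terms are $2$ and $1-a$
respectively. This completes the proof of \eqref{series}, with
$\tilde P_0=P_0-1$. It also shows that $\|\eta\|_{L^2}^2=2\be^2+O^*(\be^4)$.

It remains to prove \eqref{bessel}. We have $\|\xi\|_X=\|\xi_r+\xi/r\|_{L^2}$, and
by \eqref{dist},
\[
 \Big|\xi_r+\frac\xi r-\eta\Big|=\frac1r\Big|\int_Q^v(1-\cos w)\,dw\Big|
 \lec\frac{|\xi|}{r(1+r^2)}\lec\frac{\be^2L_\be}{1+r^2}.
\]
So $\|\xi\|_X=\sqrt2\,\be+O^*(\be^2)$. By \eqref{g1}, \eqref{Kdot} and
\eqref{match}, $\int_0^{\tau_*}|g-\dot\K|\,d\tau=O^*(1)$. Hence $y=\K+O^*(\be^2)$
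in the inner region. Then \eqref{f1} gives $c=1+O^*(\be^2)$, and so
$y/\K=1+O^*(\be^2)$ for all $r$. This ratio equals $\tan(v/2)/(\be K_1(\be r))$.
\end{proof}

\section{Appendices}\label{sec:app}

\subsection{The domain wall inequalities}\label{app:wall}

\begin{proof}[Proof of Lemma~\ref{wall}]
Fix $u\in(0,\pi)$. Since $S(\pi)=\pi/2$, we have $B(u)=\mathcal B[W]$, where
\[
 \mathcal B[f]:=\frac2\pi\Big(S(\pi-u)\int_0^uf-S(u)\int_u^\pi f\Big).
\]
On $(0,\pi)$, $W/(1-\cos)$ is decreasing and $W/\sin$ is non-decreasing. Hence
\[
 \frac{W(u)}{1-\cos u}\,\mathcal B[1-\cos]\le B(u)
 \le\frac{W(u)}{\sin u}\,\mathcal B[\sin].
\]
Here $\mathcal B[1-\cos]=-\sin u\,(1-\cos u)$ and
$\mathcal B[\sin]=1-\cos u-\frac4\pi S(u)$. The latter is at most $\sin^2u$ on
$[0,\frac\pi2]$. On $[\frac\pi2,\pi]$ it is non-positive, because it vanishes at
both ends and its derivative $\sin u\,(1-\frac4\pi\sin u)$ changes sign once, from
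negative to positive. Since $B$ is odd and $2\pi$-periodic, the first two claims
follow. The third is equivalent to
$\int_0^uW\ge\frac{\ka_c}2\int_0^u(1-\cos)$. This is an equality at $u=\pi$, and
the ratio of the two integrals is decreasing.
\end{proof}

\subsection{Monotonicity of the profile}\label{app:mono}

\begin{proof}[Proof of Lemma~\ref{mono}]
On $(r_0,\infty)$ we have $0<v<\pi$. For large $r$, $v_{tt}>0$ and so $v_t<0$.
Also $\Gamma<0$ there, so $D>0$ and $p>1$. Suppose that the claim fails, and let
$r_2:=\sup\{r>r_0:p(r)<1\}$. Then $p=1$ and $p_t\ge0$ at $r_2$, so
$\Gamma(r_2)\ge0$ by \eqref{sys}. Since $D(r_2)=0$ and $D\ge0$ beyond $r_2$,
\eqref{poho} gives $F(r_2,v(r_2))<0$.

Let $y_2:=y(r_2)$ and $w(r):=Q(r/y_2)$, so that $w(r_2)=v(r_2)$. By analyticity
$p<1$ just to the left of $r_2$, and therefore $v<w$ there. We claim that
\begin{equation}\label{Fclaim}
 F(r,w(r))<F(r,u)\qquad\text{for }0<r\le r_2,\quad 0\le u<w(r).
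\end{equation}
Granting this, replace $v$ by $\max(v,w)$ on $(0,r_2)$. The new function is
admissible. Since $rw_r+\sin w=0$, it has strictly smaller $G$, a contradiction.

To prove \eqref{Fclaim}, note that
\[
 \frac{\partial_uF(r,u)}{\sin^2u}
 =r\Big(\frac{\be^2}{2\tan(u/2)}+\Big(b-\frac{\be^2}2\Big)\tan\frac u2\Big)-\ka .
\]
This is a strictly convex function of $\tan(u/2)$ which tends to $+\infty$ as
$u\to0$. At $u=w(r)$ it equals
$-\big(\Gamma(r_2)+\be^2(r_2^2-r^2)\big)/(2y_2)\le0$. So on $[0,w(r)]$, the
function $F(r,\cdot)$ first increases from $0$ and then strictly decreases. It
remains to check that $F(r,w(r))<0$. Since $r=y_2\cot(w/2)$,
\[
 \frac{rV(w)}{S(w)}=\frac{y_2}2\Big(\be^2\cot^2\frac w2+b\Big)
 \frac{\sin w\,(1-\cos w)}{S(w)} .
\]
The last factor is decreasing in $w$, because the ratio of the derivatives of its
numerator and denominator, $(1+2\cos w)/(1+\cos w)$, is decreasing. So the whole
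expression is increasing in $r$. It is less than $\ka$ at $r_2$, and hence for
all $r\le r_2$.
\end{proof}

\subsection{Minimizers do not exceed $\pi$}\label{app:pi}

\begin{proof}[Proof of Lemma~\ref{belowpi}]
Suppose that $r_0>0$. Replacing $v$ by $\pi+|v-\pi|$ on $[0,r_0]$ preserves the
exchange and potential energies. Unless $v\ge\pi$ there, it lowers the chiral
term $-\ka\int S(v)\,dr$. So $v>\pi$ on $(0,r_0)$. We show that $[0,r_0]$ carries
energy at least $1$, and that removing this interval costs less than $1$.

Since $\frac12v_r^2+V\ge W|v_r|$, the second identity in \eqref{poho} gives, for
all $r>0$,
\begin{equation}\label{key}
 D-r^2V(v)\ge r\Big(\int_0^vW-\ka S(v)\Big)-r\int_r^\infty\frac{\sin^2v}{2r'^2}dr'
 \ge\frac\ka{\ka_c}\,rB(v)-r\int_r^\infty\frac{\sin^2v}{2r'^2}dr' .
\end{equation}

{\it Step 1: $v$ exceeds $3\pi/2$.} Let $r_1$ be the first critical point of $v$,
so that $v$ increases on $(0,r_1)$. Suppose that $v(r_1)=\pi+w$ with
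$0<w\le\frac\pi2$. In this step write $s=\sin w$ and $c=\cos w$. The last term in
\eqref{key} is less than $\frac12$ in absolute value, and $B(v(r_1))\ge0$. So
\[
 \be^2r_1^2s^2+br_1^2(1+c)^2<c^2 .
\]
Thus $c>0$, and $\nu:=br_1^2(1+c)^2/c^2$ lies in $[0,1)$. The substitution
$\zeta=\cos(u/2)$ and the Cauchy--Schwarz inequality give
\[
 \ka\le\ka_c=\frac8\pi\int_0^1\sqrt{\be^2\zeta^2+b(1-\zeta^2)}\,d\zeta
 <\frac32\sqrt{\be^2+2b}.
\]
Therefore
\[
 \ka r_1<\frac{3c}{2s}\Big(1-\nu+2\nu\,\frac{1-c}{1+c}\Big)^{1/2}
 \le\frac{3c}{2s}\Big(1-\nu+\nu\,\frac{3-c}{2(1+c)}\Big).
\]
On the other hand, integrating the first identity in \eqref{poho} over $(0,r_1)$
gives
\[
 s^2\le2\ka r_1S(w)+br_1^2(1-c)(3+c).
\]
We have $S(w)\le s^3/(1+2c)$, since the right side has derivative
$s^2(2+3c+4c^2)/(1+2c)^2\ge s^2$ with respect to $w$. Combining these bounds,
\[
 1<(1-\nu)\frac{3c}{1+2c}
 +\nu\Big[\frac{3c(3-c)}{2(1+2c)(1+c)}+\frac{c^2(3+c)}{(1+c)^3}\Big].
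\]
This is impossible, because $3c\le1+2c$ and the bracket equals
\[
 1-\frac{(1-c)(2+3c-3c^3)}{2(1+2c)(1+c)^3}\le1 .
\]

{\it Step 2: the energy of $v$ on $[0,r_0]$ is at least $1$.} For fixed $v$ this
energy is affine in the coupling. At coupling $k_c$ it is at least $1$, by
\eqref{calib}, Step 1 and $v(0)=v(r_0)=\pi$. At coupling $0$ it is at least
$\int_0^{r_0}|\sin v\;v_r|\,dr\ge2$.

{\it Step 3: removing $[0,r_0]$.} On $(r_0,\infty)$, \eqref{sys} can be
rearranged as
\[
 p_t+p^2=1+\be^2r^2+\ka r\sin v+\frac{2(D-r^2V(v))}{1-\cos v}.
\]
Since $p\ge1$ by Lemma~\ref{mono}, the last term in \eqref{key} is at most
$\frac12(1-\cos v)$ in absolute value. So \eqref{key} and the third inequality of
Lemma~\ref{wall} give $p_t+p^2>0$, that is, $(1/p)_t<1$. As $1/p\to0$ when
$r\downarrow r_0$, we get $1/p<\log(r/r_0)<(r-r_0)/r_0$.

Let $u(r):=v(r+r_0)$. The energy of $u$, minus that of $v$ on $[r_0,\infty)$, is
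\[
 -r_0\int_{r_0}^\infty\Big(\frac12v_r^2+V(v)+\ka\sin^2v\;v_r\Big)dr
 +\int_{r_0}^\infty\frac{r_0\sin^2v}{2r(r-r_0)}\,dr .
\]
The first integral is at least $\frac\pi2(\ka_c-\ka)\ge0$. The second is less than
$\frac12\int_{r>r_0}p\sin^2v\,dt=1$. Thus $u\in X_1\cap L^2$ and, by Step 2,
$E(u)<E(v)$. This contradicts minimality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GW} S.~Gustafson and L.~Wang, ``Co-rotational chiral magnetic skyrmions
near harmonic maps,'' {\it J. Funct. Anal.}, vol.~280, 2021. Section and theorem
numbers refer to arXiv:2004.00670.

\bibitem{BH} A.~Bogdanov and A.~Hubert, ``Thermodynamically stable magnetic vortex
states in magnetic crystals,'' {\it J. Magn. Magn. Mater.}, vol.~138, 1994.

\bibitem{Mel} C.~Melcher, ``Chiral skyrmions in the plane,''
{\it Proc. R. Soc. A}, vol.~470, 2014.

\bibitem{DM} L.~D\"oring and C.~Melcher, ``Compactness results for static and
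dynamic chiral skyrmions near the conformal limit,''
{\it Calc. Var. Partial Differential Equations}, vol.~56, 2017.

\bibitem{BP} A.~A.~Belavin and A.~M.~Polyakov, ``Metastable states of
two-dimensional isotropic ferromagnets,'' {\it JETP Lett.}, vol.~22, 1975.

\bibitem{BMS} A.~Bernand-Mantel, C.~B.~Muratov and T.~M.~Simon, ``A quantitative
description of skyrmions in ultrathin ferromagnetic films and rigidity of degree
$\pm1$ harmonic maps from $\R^2$ to $\mathbb S^2$,''
{\it Arch. Ration. Mech. Anal.}, vol.~239, 2021.

\bibitem{KMV} S.~Komineas, C.~Melcher and S.~Venakides, ``The profile of chiral
skyrmions of small radius,'' {\it Nonlinearity}, vol.~33, 2020.

\bibitem{KMV2} S.~Komineas, C.~Melcher and S.~Venakides, ``Chiral magnetic
skyrmions across length scales,'' arXiv:2206.04761.

\bibitem{IS} S.~Ibrahim and I.~Shimizu, ``Global perturbation of isolated
equivariant chiral skyrmions from the Bogomol'nyi case,'' arXiv:2503.03209.

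\bibitem{DMSS} G.~Di~Fratta, C.~B.~Muratov, T.~M.~Simon and V.~V.~Slastikov,
``Uniqueness and radial symmetry of magnetic skyrmions,'' arXiv:2611.02141.

\bibitem{Li} X.~Li, ``Global minimality and local stability of chiral skyrmions,''
arXiv:2611.35580.

\bibitem{Duan} X.~Duan, ``Symmetry and uniqueness of degree $-1$ minimizers of a
chiral magnetic energy,'' arXiv:2610.39651.

\bibitem{LM} X.~Li and C.~Melcher, ``Stability of axisymmetric chiral skyrmions,''
{\it J. Funct. Anal.}, vol.~275, 2018.

\end{thebibliography}

\end{document}
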